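\documentclass[12pt]{amsart}
\title{Model-complete fields of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\XF}{\mathrm{XF}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Selh}{\widehat{\operatorname{Sel}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
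\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Szachniewicz and Ye asked whether the theory $V\XF$ of existentially closed fields avoiding a hyperbolic variety $V$ can have a model consisting of algebraic numbers. We prove that it has a decidable such model if $V$ is an indecomposable subvariety of an abelian variety with a Selmer obstruction, for example a curve of genus at least two without $p$-adic points. In particular, some subfield of $\overline{\QQ}$ is decidable and model-complete and has unbounded Galois group.

Assuming the Bombieri--Lang conjecture, we also obtain algebraic models for open subsets of all varieties with ample cotangent bundle. These include non-large models.
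\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a positive-dimensional geometrically integral variety over a number field $k$, with $V(k)=\varnothing$. Among the extensions $K$ of $k$ with $V(K)=\varnothing$, the existentially closed ones are characterized by two conditions:
\begin{itemize}
\item[$(\mathrm I_V)$] $V$ has a point over every proper finite extension of $K$;
\item[$(\mathrm{II}_V)$] every geometrically integral $K$-variety which has no rational map to $V$ over $K$ has a Zariski dense set of $K$-points.
\end{itemize}
Johnson and Ye \cite{JY} proved that these conditions are first-order when $V$ is a curve of genus at least two. Szachniewicz and Ye \cite{SY} extended this to hyperbolic varieties of any dimension. The resulting model-complete theory is called $V\XF$. Its models answered a question of Macintyre, who had asked whether every model-complete field has a bounded absolute Galois group. For recent work on their Galois theory see \cite{Ye}.

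These models are built by adjoining generic points of varieties, so they are highly transcendental. In contrast, algebraically closed, real closed and $p$-adically closed fields all have models inside $\overline\QQ$. This prompted the following question.

\begin{question}[{\cite[Question 8.3(3)]{SY}}]\label{q:main}
Does $V\XF$ have a model contained in $\overline\QQ$?
\end{question}

To build such a model one has to adjoin an \emph{algebraic} point of an arbitrary variety $X$ without creating a point on $V$, and then to repeat this infinitely often. This is a problem of diophantine stability in the sense of Mazur and Rubin \cite{MR}. It is also close to the questions on arithmetic surjectivity in \cite{GHMS}. The method of \cite{MR} bounds Selmer groups in cyclic extensions, but a general $X$ is not known to have points even in solvable extensions. Local obstructions do not suffice either, since adjoining a point of $X$ can force $V$ to have points everywhere locally.

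We give a positive answer to Question~\ref{q:main}. Call a closed subvariety $V$ of an abelian variety $A$ \emph{obstructed} if no element $a$ of the profinite Selmer group $\Selh(k,A)$ satisfies $a_v\in V(k_v)$ for all finite places $v$.

\begin{main-theorem}[Theorem~\ref{thm:main}]
Let $V$ be a positive-dimensional, geometrically integral, geometrically indecomposable closed subvariety of an abelian variety over a number field $k$. If $V$ is obstructed, then $V\XF$ has a decidable model which is algebraic over $k$.
\end{main-theorem}

Let us comment on the hypotheses.
\begin{itemize}
\item Following \cite{SY}, $V$ is \emph{geometrically indecomposable} if, over $\kb$, every map to $V$ from a product of two smooth projective integral varieties factors through a projection. Curves of genus at least two and varieties with ample cotangent bundle have this property.
\item $V$ is obstructed if $V(k_v)=\varnothing$ for some finite place $v$. It is also obstructed if $V(k)=\varnothing$ and both $A(k)$ and the Tate--Shafarevich group of $A$ are finite. For a curve in its Jacobian the condition is the Brauer--Manin obstruction with the archimedean places left out. It is expected to hold whenever $V(k)=\varnothing$; see \cite[Question 7.4]{Poonen} and \cite[Question 3.12]{Stoll}.
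\end{itemize}
The curve $x^4+y^4+z^4=0$ gives the following. It shows that Macintyre's question has a negative answer already for algebraic fields.

\begin{corollary}[Corollary~\ref{cor:macintyre}]
There is a subfield of $\overline\QQ$ which is decidable, is model-complete in the language of rings, and has a free absolute Galois group of countably infinite rank.
\end{corollary}

The arithmetic input is an approximation theorem for Selmer groups (Theorem~\ref{thm:approx}). Given a curve $X$ and finitely many local points on it, we find a number field $L$ and a nearby point of $X(L)$ such that $\Selh(L,A)$ has, at the chosen places, an image as small as the geometry of $X$ allows. We obtain no bound on the size of $\Selh(L,A)$. Instead we construct $L$ together with torsors under the dual abelian variety, and reciprocity does the rest. The conclusion is that $V$ is still obstructed over $L$, which is what allows us to iterate.

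The use of linear systems in the proof goes back to Saito \cite{Saito} and Moret-Bailly \cite{MB}. The idea of gluing data given on all closed points is borrowed from Wiesend's class field theory \cite{KS}. Other recent results on residue fields of points of large degree are in \cite{VV}.

The fields in the Main Theorem are large in the sense of Pop, at least when $V$ is smooth \cite[Proposition 7.1]{SY}. For non-large models inside $\overline\QQ$ we have only a conditional result.

\begin{theorem}[Proposition~\ref{prop:trdeg} and Theorem~\ref{thm:BL}]
Let $V$ be a dense open subset of a positive-dimensional, smooth, projective, geometrically integral $k$-variety with ample cotangent bundle. Assume that $V(k)=\varnothing$.
\begin{enumerate}
\item $V\XF$ has a decidable model of transcendence degree one over $k$.
\item If the Bombieri--Lang conjecture holds, then $V\XF$ has a model algebraic over $k$.
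\end{enumerate}
\end{theorem}

The article is organized as follows. In Section~\ref{sec:towers} we reduce Question~\ref{q:main} to a statement about curves, and in Section~\ref{sec:selmer} we recall facts on Selmer groups. Sections~\ref{sec:cycles} and \ref{sec:approx} contain the approximation theorem. In Section~\ref{sec:rigidity} we show that only morphisms to $V$ can prevent the obstruction from surviving. The Main Theorem is proved in Section~\ref{sec:models}, and non-large models are treated in Section~\ref{sec:nonlarge}. We end with some questions.

\section{Existential closedness and towers of fields}\label{sec:towers}

Throughout, $k$ is a number field with absolute Galois group $G_k$. A \emph{curve} is smooth, projective and geometrically integral. Rational maps are allowed to be constant.

In this section $\widetilde V$ is a positive-dimensional, geometrically integral, geometrically indecomposable, Brody hyperbolic projective $k$-variety, and $V\subset\widetilde V$ is a dense open subset with $V(k)=\varnothing$. Varieties with ample cotangent bundle are of this kind \cite[Section 6.3]{Laz}. So are geometrically indecomposable subvarieties of abelian varieties. Indeed, they contain no translate of a non-zero abelian subvariety \cite[Lemma 5.13]{SY}, and hence are Brody hyperbolic \cite{Green}. We use the following results.

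\begin{fact}[{\cite[Sections 2, 4, 6 and 7]{SY}}]\label{fact:SY}
\leavevmode
\begin{enumerate}
\item The model companion $V\XF$ exists and is computably axiomatized.
\item An extension $K$ of $k$ with $V(K)=\varnothing$ is a model of $V\XF$ if and only if it satisfies $(\mathrm{II}_V)$.
\item For a family of curves $F\to U$, the scheme of non-constant maps from the fibers to $\widetilde V$ whose image meets $V$ is of finite type over $U$, with finite fibers.
\item Geometric indecomposability is preserved by extension of the base field.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:hilbert}
Let $F\to U$ be a family of curves over a dense open subset of an affine space over $k$. Assume that $F$ has no rational map to $V$. Then the set of $t\in U(k)$ such that $F_t$ has a rational map to $V$ is thin.
\end{lemma}
\begin{proof}
Since $V(k)=\varnothing$, a rational map $F_t\dashrightarrow V$ is non-constant. So it gives a $k$-point over $t$ of the scheme in Fact~\ref{fact:SY}(3). That scheme is quasi-finite over $U$ and has no rational section.
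\end{proof}

\begin{lemma}\label{lem:curve}
Let $X$ be a geometrically integral $k$-variety with no rational map to $V$, and let $u\in k(X)$ be non-constant. Then there are a curve $Y$ with no rational map to $V$ and a rational map $Y\dashrightarrow X$ along which $u$ is defined and non-constant.
\end{lemma}
\begin{proof}
By Bertini's theorem, a general linear projection makes $X$ birational to a family of curves over an open subset of $\bA^{\dim X-1}$, with $u$ non-constant on the general fiber. Apply Lemma~\ref{lem:hilbert} and Hilbert's irreducibility theorem.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $\cP$ be a class of finitely generated extensions of $k$ over which $V$ has no point. Assume that for every $L\in\cP$ and every geometrically integral $L$-variety $X$ with no rational map to $V$, there is a finite extension $L'\in\cP$ of $L$ with $X(L')\ne\varnothing$. Then every $L\in\cP$ has an algebraic extension $K\models V\XF$. If membership in $\cP$ is semi-decidable, then $K$ can be chosen decidable.
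\end{lemma}
\begin{proof}
We build a tower $L=L_0\subset L_1\subset\cdots$ in $\cP$. By the usual bookkeeping, each geometrically integral variety $X$ over each $L_i$ is considered at some stage $j\ge i$. If $X$ has a rational map to $V$ over $L_j$, put $L_{j+1}=L_j$. Otherwise choose $L_{j+1}\in\cP$ finite over $L_j$ with $X(L_{j+1})\neq\varnothing$. Non-empty open subsets of $X$ are also considered, so $K=\bigcup L_j$ satisfies $(\mathrm{II}_V)$. Thus $K\models V\XF$.

If $\cP$ is semi-decidable, we search at each stage simultaneously for a rational map and for a suitable $L_{j+1}$. One of the searches succeeds, so $K$ is a computable field. Since $V\XF$ is model-complete and computably axiomatized, for any sentence we can find existential sentences equivalent to it and to its negation. A search in $K$ then decides which one holds.
\end{proof}

\section{Selmer groups}\label{sec:selmer}

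Let $A$ be an abelian variety over $k$ with dual $B$, and let $T=\varprojlim A[n]$. For a field $E\supset k$, we call a class in $H^1(E,B[n])$ or $H^1(E,B_\tors)$ \emph{negligible} if it vanishes in $H^1(E,B)$.

Suppose that $E$ is a $p$-adic field. The Kummer map embeds $A(E)$ in $H^1(E,T)$. Local duality \cite[I.2 and I.3]{Milne} is a perfect pairing
\[\langle\ ,\ \rangle:H^1(E,T)\times H^1(E,B_\tors)\to\QQ/\ZZ,\]
in which $A(E)$ and the group of negligible classes are exact annihilators. If $B$ has good reduction and $p\nmid n$, then unramified classes in $H^1(E,B[n])$ vanish in $H^1(E,B_\tors)$. This is because Frobenius minus one is surjective on the prime-to-$p$ torsion of $B$.

For a number field $L\supset k$ put
\[\Selh(L)=\varprojlim\Sel_n(L,A)=\{c\in H^1(L,T):c_w\in A(L_w)\text{ for all finite }w\}.\]
The real places impose no condition in the limit, as $H^1(\mathbb R,A)$ is killed by $2$. This is a profinite group. Both it and $H^1(L,T)$ have torsion subgroup $A(L)_\tors$. Since $T$ has no invariants over number fields or $p$-adic fields, inflation--restriction shows that
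\[\Selh(\kb):=\varinjlim_{L\subset\kb}\Selh(L)\]
is a discrete $G_k$-module with $\Selh(\kb)^{G_L}=\Selh(L)$.

\begin{fact}[Serre, Stoll]\label{fact:stoll}
\leavevmode
\begin{enumerate}
\item A class $c\in H^1(L,T)$ which vanishes at a set of places of density one is zero.
\item Let $W\subset A_L$ be a finite subscheme. If $a\in\Selh(L)$ and $a_w\in W(L_w)$ for all finite $w$, then $a\in W(L)$.
\end{enumerate}
\end{fact}

Part (2) is \cite[Theorem 3.11]{Stoll}. For (1), Chebotarev's theorem shows that $c\bmod n$ comes from $H^1(L(A[n])/L,A[n])$. These groups are killed by an integer independent of $n$ \cite[Lemma 3.1]{Stoll}. So $c$ lies in $A(L)_\tors$, which injects into each $A(L_w)$.

\begin{lemma}\label{lem:PT}
Let $L\supset k$ be a totally imaginary number field.
\begin{enumerate}
\item Let $c_w\in H^1(L_w,T)$ be given for all finite $w$, with $c_w\in A(L_w)$ for almost all $w$. If $\sum_w\langle c_w,\mu_w\rangle=0$ for all $\mu\in H^1(L,B_\tors)$, then $(c_w)$ comes from $H^1(L,T)$.
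\item For a finite set $\Sigma$ of finite places, $H^1(L,B_\tors)\to\bigoplus_{w\in\Sigma}H^1(L_w,B_\tors)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
By Poitou--Tate duality \cite[I.4.10]{Milne}, the set of classes in $H^1(L,A[n])$ with localizations $c_w\bmod n$ is finite and non-empty. Taking the inverse limit gives (1). For (2), let $(c_w)_{w\in\Sigma}$ annihilate the image, and extend it by zero. By (1) it comes from a global class, which is zero by Fact~\ref{fact:stoll}(1).
\end{proof}

\section{Zero-cycles carrying torsors}\label{sec:cycles}

Fix a curve $X$ over $k$. A \emph{local point} is a pair $(E,x)$, where $E$ is a finite extension of $k_v$ for some finite place $v$, and $x\in X(E)$. A \emph{symbol} $[E,x,m]$ is the isomorphism class of a local point together with a class $m\in H^1(E,B_\tors)$. Let $\cF$ be the free abelian group on the symbols.

\begin{definition}\label{def:real}
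An effective element $\sum_i[E_i,x_i,m_i]$ of $\cF$ is \emph{realizable} if there is an integer $n$ with the following property. For all neighborhoods $U_i\subset X(E_i)$ of the $x_i$, there are a number field $L\supset k$, a point $P\in X(L)$, a class $\mu\in H^1(L,B[n])$, and distinct places $w_i$ of $L$ with $k$-isomorphisms $L_{w_i}\simeq E_i$, such that:
\begin{itemize}
\item at $w_i$, the point $P$ lies in $U_i$ and $\mu$ maps to $m_i$;
\item at every other place, finite or infinite, $\mu$ is negligible.
\end{itemize}
Let $\cR\subset\cF$ be the subgroup generated by the realizable elements.
\end{definition}

\begin{example}\label{ex:global}
Let $L$ be totally imaginary, $P\in X(L)$ and $\mu\in H^1(L,B_\tors)$. If $\mu$ is negligible outside a finite set $\Sigma$ of finite places, then $\sum_{w\in\Sigma}[L_w,P,\mu_w]$ is realizable.
\end{example}

The aim of this section is to prove that every effective element of $\cR$ is realizable. We start by moving divisors on an auxiliary curve.

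Let $k'/k$ be finite, let $Y$ be a curve over $k'$ with a $k$-morphism $f:Y\to X$, and let $\nu\in H^1(Y,B[n])$. Put $N=|B[n]|$. For a place $v$ of $k'$ write $Y_v=Y\times_{k'}k'_v$. For $E/k'_v$ finite and $y\in Y(E)$, let $(y)$ be the pushforward of $\Spec E$ to $Y_v$. This is a divisor of degree $[E:k'_v]$. We call $y$ negligible if $\nu(y)$ is.

\begin{lemma}\label{lem:linear}
Let $y_i\in Y(E_i)$ be finitely many points, with $E_i$ finite over the completion of $k'$ at a finite place $v_i$. Suppose that there is a divisor $D$ on $Y$ such that for every place $v$ of $k'$, the class of $D-\sum_{v_i=v}(y_i)$ lies in the subgroup of $\Pic Y_v$ generated by $N\Pic Y_v$ and the negligible points. Then $\sum_i[E_i,f(y_i),\nu(y_i)]$ is realizable, with the given $n$.
\end{lemma}
\begin{proof}
Let $g$ be the genus of $Y$. Choose a finite set $S$ of places of $k'$ containing the $v_i$, the infinite places and the divisors of $n$. We take it so large that outside $S$ both $B$ and $Y$ have good reduction and $\nu$ extends to the proper model of $Y$. Then all points over places outside $S$ are negligible.

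For $v\in S$ we can write
\[D\sim\sum_{v_i=v}(y_i)+(\text{a sum of negligible points})+ND_v.\]
Add to $D$ a large multiple of $N$ times an ample divisor. We may then assume that $D$ is very ample of degree $d>2g-2$, and that each $D_v$ is effective and reduced, of degree greater than $\max(0,2g-2)$. The restriction of the torsor $\nu$ to $D_v$ is an \'etale scheme of degree $N$ over $D_v$, on which $\nu$ vanishes. So $ND_v$ is a sum of negligible points too.

We thus have an \'etale $k'_v$-algebra $\Lambda_v$ of degree $d$ and a point $y_v\in Y(\Lambda_v)$ whose divisor lies in $|D|$. Its components are the $y_i$ with $v_i=v$ and some negligible points.

The map $\Res_{\Lambda_v/k'_v}Y\to\Pic^d$ is geometrically the sum map $Y^d\to\Pic^d$. It is smooth at $y_v$, because no non-zero regular differential vanishes on $D_v$. Its fiber over the class of $D$ is therefore smooth at $y_v$ of dimension $d-g=\dim|D|$, and is finite over $|D|$. A general member of $|D|$ is reduced. So after an arbitrarily small move of $y_v$ in this fiber, its divisor $D'_v\in|D|(k'_v)$ is reduced. The move does not change $\nu(y_v)$, which is a locally constant function of $y_v$.

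The universal divisor over $|D|$ is a projective bundle over $Y$, hence geometrically irreducible. By Hilbert's theorem with weak approximation \cite{Ekedahl}, there is a closed point $P\in|D|(k')$ arbitrarily close to $D'_v$ for all $v\in S$. The map $\Res_{\Lambda_v/k'_v}Y\to\Sym^dY_v$ is \'etale at $y_v$. Hence $k'(P)\otimes_{k'} k'_v\simeq\Lambda_v$, with $P$ close to $y_v$. Take $L=k'(P)$, the point $f(P)$, and $\mu=\nu(P)$.
\end{proof}

\begin{corollary}\label{cor:abel}
If $x_j,x'_j\in X(E)$ and $\sum_jx_j\sim\sum_jx'_j$, then $\sum_j[E,x_j,m]-\sum_j[E,x'_j,m]\in\cR$ for every $m\in H^1(E,B_\tors)$.
\end{corollary}
\begin{proof}
Choose a totally imaginary number field $k'\supset k$ which is dense in $E$. By Lemma~\ref{lem:PT}(2), $m$ comes from some $\nu\in H^1(k',B[n])$. Apply Lemma~\ref{lem:linear} with $Y=X_{k'}$, the constant class $\nu$, and $D=0$. Both $\sum x_j+(N-1)\sum x'_j$ and $N\sum x'_j$ lie in $N\Pic X_E$. So the two corresponding sums of symbols are realizable. Subtract them.
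\end{proof}

We write $E\langle u\rangle$ for the Tate algebra and $\|\cdot\|$ for its Gauss norm. The point of the next lemma is that the radius does not depend on the curve.

\begin{lemma}\label{lem:disc}
Let $Y$ be a curve over a $p$-adic field $E$, let $\gamma\in Y(E\langle u\rangle)$, and let $N\geq1$. If $u_1\in E$ and $|u_1|\le|N|^2$, then $\gamma(u_1)-\gamma(0)\in N\Pic Y$.
\end{lemma}
\begin{proof}
Let $J$ be the Jacobian of $Y$. Pull back $[N]:J\to J$ along $\gamma-\gamma(0)$ to get a $J[N]$-torsor over $E\langle u\rangle$. Its fiber at $u=0$ contains the origin.

Choose a finite Galois extension $E'/E$ over which $J[N]$ is a power of $\mu_N$. Since $E'\langle u\rangle$ is a principal ideal domain, over it the torsor is given by $N$-th roots of units. As the fiber at $0$ is trivial, these units can be taken of the form $1+h$, with $h(0)=0$ and $\|h\|<1$. Then $\|h(N^2u)\|<|N|^2$, so $1+h(N^2u)$ is an $N$-th power by Hensel's lemma.

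Thus after the substitution $u\mapsto N^2u$ the torsor is trivial over $E'\langle u\rangle$. Its unique section through the origin at $u=0$ is Galois invariant, so it is defined over $E\langle u\rangle$. Evaluate this section at $u_1/N^2$.
\end{proof}

\begin{proposition}\label{prop:cancel}
Every effective element $\zeta$ of $\cR$ is realizable.
\end{proposition}
\begin{proof}
We may assume that $\zeta\neq0$. Write
\[\zeta+\eta=\sum_{a\in I^+}\zeta_a,\qquad\eta=\sum_{a\in I^-}\zeta_a=\sum_j[E_j,x_j,m_j],\]
with each $\zeta_a$ non-zero and realizable. We will put realizations of all the $\zeta_a$ on one curve, in such a way that the two copies of each symbol of $\eta$ lie close together in a disc.

Let $n_0$ be an integer which works in Definition~\ref{def:real} for all $\zeta_a$. The groups $H^1(E_j,B[n_0])$ are finite. So there is a multiple $n$ of $n_0$ such that, with $M=B[n]$, all preimages of $m_j$ in $H^1(E_j,B[n_0])$ have the same image $\hat m_j\in H^1(E_j,M)$. Put $N=|M|$.

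The product of realizations of the $\zeta_a$ is an \'etale $k$-algebra $\Lambda=\Lambda^+\times\Lambda^-$ with a point $P\in X(\Lambda)$ and a class $\mu\in H^1(\Lambda,M)$. For each $j$ there are places $w_j^\pm$ of $\Lambda^\pm$ with completion $E_j$, at which $\mu=\hat m_j$ and $P$ is as close to $x_j$ as we wish. Further places of $\Lambda^+$ account for $\zeta$, with $P$ in any prescribed neighborhoods. At all remaining places $\mu$ is negligible. The realizations will be fixed in Step 2.

\smallskip
\emph{Step 1: a parameter space.} Embed $M$ in a quasi-trivial torus $R$ over $k$. For any product of fields $F$ over $k$, the boundary map $\delta:(R/M)(F)\to H^1(F,M)$ is surjective by Hilbert's Theorem 90, and its fibers are $R(F)$-orbits.

Choose dense affine open subsets $X^\circ\subset X$ and $R^\circ\subset R/M$ which are \'etale over affine spaces, with $X^\circ$ containing all the points that occur in the $\zeta_a$. Then $Z=X^\circ\times R^\circ$ has an \'etale map $\pi:Z\to\bA^s$. Choose $z_j=(x_j,r_j)\in Z(E_j)$ with $\delta(r_j)=\hat m_j$, and put $a_j=\pi(z_j)$. For some $\varepsilon>0$, the local inverse $\sigma_j$ of $\pi$ at $z_j$ is given by power series which converge on the closed polydisc of radius $\varepsilon$ around $a_j$.

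If the realizations are fine enough then $P\in X^\circ(\Lambda)$, because each $\zeta_a$ is non-zero. By weak approximation on $R$, we have $\mu=\delta(r)$ for some $r\in R^\circ(\Lambda)$ which is close to $r_j$ at $w_j^\pm$. So we can make $z=(P,r)\in Z(\Lambda)$ as close as we wish to $z_j$ at $w_j^\pm$.

\smallskip
\emph{Step 2: interpolation.} We find $z$, a generator $t$ of the $k$-algebra $\Lambda$, a polynomial map $\Phi:\bA^1\to\bA^s$ over $k$ with $\Phi(t)=\pi(z)$, and elements $c_j,\rho_j\in E_j$, such that for all $j$
\begin{equation}\label{eq:disc}
\|\Phi(c_j+\rho_ju)-a_j\|<\varepsilon,\qquad t_{w_j^\pm}=c_j+\rho_ju_j^\pm\ \text{ with }\ |u_j^\pm|\le|N|^2.
\end{equation}
For a generator $t$ of an \'etale algebra $F$ and $a\in F^s$, let $I(t,a)$ be the polynomial map of degree less than $\dim F$ which sends $t$ to $a$. It depends continuously on $(t,a)$ and commutes with base change.

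Let $S_0$ be the set of places of $k$ below the $E_j$, and fix $v\in S_0$. Let $F_v=\prod(E_j\times E_j)$, the product being over the $j$ above $v$. Choose generators $c_j$ of $E_j/k_v$ with distinct minimal polynomials. For small $\rho\in k_v^\times$, the element $t_\rho=(c_j,c_j+\rho N^2)_j$ generates $F_v$. The polynomial map $I(t_\rho,(a_j,a_j)_j)$, in the variable $\xi$, is the solution of the congruences
\[I\equiv\tau(a_j)\pmod{(\xi-\tau(c_j))(\xi-\tau(c_j)-\rho N^2)}\]
for all $j$ above $v$ and all $k_v$-embeddings $\tau:E_j\to\overline{k_v}$. The moduli are pairwise coprime even at $\rho=0$. So the coefficients of $I$ stay bounded as $\rho\to0$, and $I$ satisfies the inequality in \eqref{eq:disc} for small $\rho$. Fix such a $\rho$, and put $\rho_j=\rho$ for all $j$ above $v$.

Now fix the realizations and $z$. We take $z$ so close to $z_j$ at $w_j^\pm$ that $z=\sigma_j(\pi(z))$ there, and that for each $v\in S_0$ the map $\Phi_v=I(t_\rho,\pi(z)|_{F_v})$ still satisfies the inequality.

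Write $\Lambda\otimes k_v=F_v\times F'_v$ and choose an invertible generator $t'$ of $F'_v$. Let $h_v$ be the characteristic polynomial of $t_\rho$. For large $\lambda\in k_v$, the element $(t_\rho,\lambda t')$ generates $\Lambda\otimes k_v$, and
\[I\bigl((t_\rho,\lambda t'),\pi(z)\bigr)=\Phi_v(\xi)+h_v(\xi)\,I(t',b_\lambda)(\xi/\lambda),\qquad b_\lambda=\frac{\pi(z)|_{F'_v}-\Phi_v(\lambda t')}{h_v(\lambda t')}.\]
Since $\deg\Phi_v<\deg h_v$, this tends to $\Phi_v$ as $|\lambda|\to\infty$. Fix a large $\lambda$ for each $v\in S_0$, and choose a generator $t$ of $\Lambda$ close to all the $(t_\rho,\lambda t')$. Then $\Phi_0=I(t,\pi(z))$ is defined over $k$ and satisfies \eqref{eq:disc}.

Finally let $h$ be the characteristic polynomial of $t$ over $k$. Put $\Phi=\Phi_0+h(\xi)(e_0+e_1\xi)$, with $e_0,e_1\in k^s$ general and small at $S_0$. Then $\Phi(t)=\pi(z)$, and \eqref{eq:disc} still holds.

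\smallskip
\emph{Step 3: the curve.} Let $Y^\circ\subset Z\times\bA^1$ be defined by $\pi=\Phi(\xi)$. It is affine and \'etale over $\bA^1$. Away from $h=0$, it is the preimage of a general line under the dominant map
\[\bigl((\pi-\Phi_0(\xi))/h(\xi),\,\xi\bigr):Z\times\{h\neq0\}\to\bA^{s+1}.\]
So it is geometrically integral by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}.

The curve $Y^\circ$ has a map $f$ to $X$, an $M$-torsor $\nu$ pulled back from $R\to R/M$, and the point $y=(z,t)\in Y^\circ(\Lambda)$. We have $f(y)=P$ and $\nu(y)=\mu$. By \eqref{eq:disc} it also contains the discs
\[\gamma_j(u)=\bigl(\sigma_j(\Phi(c_j+\rho_ju)),\,c_j+\rho_ju\bigr)\in Y^\circ(E_j\langle u\rangle),\qquad\gamma_j(u_j^\pm)=y_{w_j^\pm}.\]

It remains to remove the ramification of $\nu$ at infinity. By Riemann--Roch there is $\beta\in\cO(Y^\circ)$ which vanishes at $y$ and has a pole of order prime to $N$ at each point at infinity. Scale $\beta$ by an element of $k^\times$ so that all $\|\beta\circ\gamma_j\|$ are small. Let $Y$ be the smooth projective model of $k(Y^\circ)((1+\beta)^{1/N})$. It is totally ramified over infinity. Hence it is geometrically integral, and $\nu$ extends to all of $Y$ by Abhyankar's lemma.

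Lift $y$ to $Y$ using the root $1$, and lift $\gamma_j$ using the binomial series. These lifts agree at $u_j^\pm$, since $\beta(y)=0$.

\smallskip
\emph{Step 4: conclusion.} Let $D$ be the divisor $y_*\Spec\Lambda^+-y_*\Spec\Lambda^-$ on $Y$. For a place $v$ of $k$, it equals $\sum_{w\mid v}\pm(y_w)$ on $Y_v$. By Lemma~\ref{lem:disc}, each difference $(y_{w_j^+})-(y_{w_j^-})$ lies in $N\Pic Y_v$. The other terms are negligible or belong to $\zeta$. Lemma~\ref{lem:linear} now gives the required realization of $\zeta$, and the integer $n$ does not depend on the prescribed neighborhoods.
\end{proof}

\section{Approximation of Selmer groups}\label{sec:approx}

We keep the curve $X$ and define
\[\cQ=\cQ(X,A)=\Hom_{G_k}\bigl(\Pic X_{\kb},\,\Selh(\kb)\bigr).\]
For example, morphisms $X\to A$ and elements of $\Selh(k)$ give elements of $\cQ$. For $c\in\cQ$ and $x\in X(L)$ we have $c(x)\in\Selh(L)$. In this way $\cQ$ is a closed subgroup of $\prod_{x\in X(\kb)}\Selh(k(x))$, hence compact.

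Call a local point $(E,x)$ \emph{algebraic} if $x$ is defined over a number field $L$ with $k\subset L\subset E$. Localizing $c(x)$ then gives a continuous homomorphism $\cQ\to A(E)$, which we write as $c\mapsto c(x)_E$.

\begin{lemma}\label{lem:character}
For every homomorphism $\chi:\cF/\cR\to\QQ/\ZZ$ there is $c\in\cQ$ such that $\chi[E,x,m]=\langle c(x)_E,m\rangle$ whenever $(E,x)$ is algebraic.
\end{lemma}
\begin{proof}
Let $(E,x)$ be algebraic. Write $E=L_w$, with $L$ totally imaginary and $x\in X(L)$. Let $m_1,m_2\in H^1(E,B_\tors)$. By Lemma~\ref{lem:PT}(2) there is $\mu_1\in H^1(L,B_\tors)$ with $\mu_{1,w}=m_1$. It vanishes at almost all places.

Example~\ref{ex:global} applies to $\mu_1$. If $m_1$ is negligible, it applies both with and without $w$ in $\Sigma$. So symbols $[E,x,m_1]$ with $m_1$ negligible lie in $\cR$.

Next choose $\mu_2$ with $\mu_{2,w}=m_2$ which vanishes at all the other places where $\mu_1$ does not. Apply Example~\ref{ex:global} to $\mu_1+\mu_2$, $\mu_1$ and $\mu_2$, with one large $\Sigma$, and subtract. Away from $w$ everything cancels, up to symbols with the zero class. Therefore
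\[[E,x,m_1+m_2]-[E,x,m_1]-[E,x,m_2]\in\cR.\]
By local duality, $\chi[E,x,m]=\langle q(E,x),m\rangle$ for a unique $q(E,x)\in A(E)$.

Now let $L\supset k$ be any totally imaginary number field and let $P\in X(L)$. By Example~\ref{ex:global} and Lemma~\ref{lem:PT}(1), there is $c_L(P)\in\Selh(L)$ with components $q(L_w,P)$. It is unique by Fact~\ref{fact:stoll}(1).

For a $k$-embedding $L\to L'$, the image of $c_L(P)$ agrees with $c_{L'}(P)$ at the places of $L'$ of local degree one over $L$. These have density one, so the two classes are equal. Thus the $c_L$ define a $G_k$-equivariant map $c:X(\kb)\to\Selh(\kb)$. Extend it linearly to divisors. By Corollary~\ref{cor:abel}, its value on a principal divisor vanishes at every finite place, and so is zero.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $(E_i,x_i)$ be finitely many algebraic local points of $X$, and let $H\subset\prod_iA(E_i)$ be an open subgroup containing the image of $\cQ$. Then there are a number field $L\supset k$, places $w_i$ of $L$ with $L_{w_i}\simeq E_i$, and a point $P\in X(L)$ arbitrarily close to $x_i$ at each $w_i$, such that the image of $\Selh(L)$ in $\prod_iA(E_i)$ is contained in $H$.
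\end{theorem}
\begin{proof}
By local duality, $H$ is the annihilator in $\prod_i A(E_i)$ of finitely many elements $m^1,\dots,m^r\in\bigoplus_iH^1(E_i,B_\tors)$. We apply the preceding results to $A^r$, whose dual is $B^r$. Put
\[\zeta=\sum_i\,[E_i,x_i,(m^1_i,\dots,m^r_i)].\]
We have $\cQ(X,A^r)=\cQ^r$, and each $m^l$ annihilates the image of $\cQ$. So by Lemma~\ref{lem:character}, every character of $\cF/\cR$ vanishes on $\zeta$. Hence $\zeta\in\cR$, and $\zeta$ is realizable by Proposition~\ref{prop:cancel}.

This gives $L$, $P$, the $w_i$, and classes $\mu^1,\dots,\mu^r\in H^1(L,B[n])$. The class $\mu^l$ maps to $m^l_i$ at $w_i$ and is negligible elsewhere. For $a\in\Selh(L)$, the reciprocity law for $a\cup\mu^l$ reads $\sum_i\langle a_{w_i},m_i^l\rangle=0$. So $(a_{w_i})_i\in H$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

In this section we study the elements of $\cQ$ which locally map $X$ into $V$. Let $J$ be the Jacobian of $X$. An element of $\Hom_k(J,A)\otimes\widehat\ZZ$ gives compatible homomorphisms $J(L)\to\Selh(L)$ for number fields $L$, and $J(E)\to A(E)$ for $p$-adic fields $E$.

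\begin{lemma}\label{lem:linearpart}
The restriction of any $c\in\cQ$ to $J(\kb)$ is given by some $\varphi\in\Hom_k(J,A)\otimes\widehat\ZZ$.
\end{lemma}
\begin{proof}
On torsion points, $c$ is an equivariant homomorphism $J_\tors\to A_\tors$. By Faltings' isogeny theorem \cite{Faltings} it is given by some $\varphi$. Thus $c'=c-\varphi$ kills $J_\tors$.

Let $y\in J(L)$, let $\ell$ be a prime, and let $w\nmid\ell$ be a finite place of $L$. The pro-$\ell$ part of $J(L_w)$ is finite. So for each $e$ we can write $y=y_0+\ell^ey_1$ in $J(L_w)$, with $y_0$ torsion. Both $y_0$ and $y_1$ are algebraic over $L$. Hence $c'(y)_w\in\ell^eA(L_w)$ for all $e$. So the $\ell$-component of $c'(y)$ vanishes at all $w\nmid\ell$, and it is zero by Fact~\ref{fact:stoll}(1).
\end{proof}

We need the Ax--Schanuel theorem in the following form.

\begin{fact}[{\cite{Ax}, \cite[Theorem 3.8]{Kirby}}]\label{fact:ax}
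Let $H\ne0$ be an abelian variety over an algebraically closed field $\Omega$ of characteristic zero. Let $y\in H(\Omega[[t]])$ satisfy $y(0)=0$ and lie in no proper abelian subvariety. Then $\Omega(y,\log y)$ has transcendence degree at least $\dim H+1$ over $\Omega$.
\end{fact}

\begin{proposition}\label{prop:rigid}
Let $V\subset A$ be a geometrically integral, geometrically indecomposable closed subvariety which is obstructed. Suppose that some $c\in\cQ$ satisfies $c(x)_E\in V(E)$ for all algebraic local points $(E,x)$. Then there is a morphism $X\to V$ over $k$.
\end{proposition}
\begin{proof}
Let $\varphi$ be as in Lemma~\ref{lem:linearpart}. Suppose first that $\varphi=0$. Then $c$ is constant on $X(\kb)$, with value some $a\in\Selh(\kb)^{G_k}=\Selh(k)$. For each finite $v$ there is an algebraic local point $(E,x)$ above $v$, so $a_v\in A(k_v)\cap V(E)=V(k_v)$. This contradicts the obstruction. Hence $\varphi\ne0$.

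Choose a number field $L$ over which $X$ has a point $x_0$ and all homomorphisms $J_{\kb}\to A_{\kb}$ are defined. Embed $X$ in $J$ using $x_0$, and put $a=c(x_0)$. Algebraic points are dense in each $X(E)$, so
\begin{equation}\label{eq:inV}
a_w+\varphi(x)\in V\qquad\text{for all finite places $w$ of $L$ and all }x\in X(\overline{L_w}).
\end{equation}

\emph{Step 1: $\varphi$ is algebraic to first order at one place.} Choose a prime $p$ at which $\varphi$ has a non-zero component. The group $\Hom_L(J,A)\otimes\ZZ_p$ embeds in $\Hom_L(\Lie J,\Lie A)\otimes_\QQ\QQ_p$. So at some $w\mid p$, the analytic homomorphism $\varphi:J(L_w)\to A(L_w)$ has a non-zero differential $d\varphi$. Put $\Omega=\overline{L_w}$.

Let $x(t)\in X(L_w[[t]])$ be a local parametrization at $x_0$, and let $y(t)=\exp_A(d\varphi(\log_Jx(t)))$. Let $Z\subset J\times A$ be the Zariski closure of $(x(t),y(t))$ over $\Omega$. By \eqref{eq:inV} it lies in $X\times(V-a_w)$. Let $H$ be the abelian subvariety generated by $Z$. It surjects onto $J$, with some kernel $H_0\subset A$.

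Since $\log y$ is a linear function of $\log x$, Fact~\ref{fact:ax} gives $\dim H+1\le\dim Z+\dim J$. That is, $\dim Z-1\ge\dim H_0$. A general fiber of $Z\to X$ has dimension $\dim Z-1$ and lies in a coset of $H_0$. So it contains a coset of the identity component of $H_0$. As $V$ contains no coset of positive dimension, $H_0$ is finite.

Thus $H\to J$ is an isogeny. There are $e\ge1$ and $\psi\in\Hom_L(J,A)$ with $e\,\mathrm{pr}_2=\psi\circ\mathrm{pr}_1$ on $H$. The coefficients of $\log x(t)$ span $\Lie J$, because no non-zero regular differential vanishes on the germ $x(t)$. Hence $e\,d\varphi=d\psi$. In particular $\psi\ne0$, and $\theta=e\varphi-\psi$ is locally constant on $J(E)$ for each finite extension $E/L_w$.

\smallskip
\emph{Step 2: $\varphi$ is algebraic.} The preimage $\widetilde X\subset H$ of $X$ is a connected \'etale cover of $X$, and $\mathrm{pr}_2:\widetilde X\to A$ is non-constant. The closed set $W=\{b\in A:b+\mathrm{pr}_2(\widetilde X)\subset V\}$ is finite. Indeed, a curve $W'$ mapping non-trivially to $W$ would give a map $W'\times\widetilde X\to V$ which factors through neither projection.

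For $\tilde x\in\widetilde X(\Omega)$ above $x\in X(\Omega)$, put $b(\tilde x)=a_w+\varphi(x)-\mathrm{pr}_2(\tilde x)$. Then
\[e\,b(\tilde x)=ea_w+\theta(x).\]
So the continuous function $b$ is locally constant on $\widetilde X(E)$, for all large finite $E/L_w$. By \eqref{eq:inV}, the map $b(\tilde x)+\mathrm{pr}_2$ sends infinitely many points of $\widetilde X$ into $V$. Hence $b(\tilde x)\in W$.

It follows that $\theta$ takes finitely many values on $X(\Omega)$. Every point of $J(\Omega)$ is a sum of $\dim J$ points of $X$, so $\theta(J(\Omega))$ is finite. It is also divisible, hence zero. In particular $\theta$ kills $J_\tors$, so $\theta=0$. Now $e\varphi=\psi$. Since $\widehat\ZZ/\ZZ$ is torsion-free, $\varphi\in\Hom_L(J,A)$.

\smallskip
\emph{Step 3: $a$ is algebraic.} As in Step 2, the reduced $L$-scheme $W_\varphi=\{b\in A:b+\varphi(X)\subset V\}$ is finite. By \eqref{eq:inV}, $a_w\in W_\varphi(L_w)$ for all finite $w$. Fact~\ref{fact:stoll}(2) gives $a\in W_\varphi(L)$. So on $X(\kb)$ the map $c$ is the morphism $a+\varphi:X_L\to V_L$. Since $c$ is $G_k$-equivariant, this morphism is defined over $k$.
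\end{proof}

\section{Algebraic models of $V\XF$}\label{sec:models}

In this section $V\subset A$ is a positive-dimensional, geometrically integral, geometrically indecomposable closed subvariety. Note that if $V$ is obstructed over $L$, then $V(L)=\varnothing$.

\begin{theorem}\label{thm:step}
Assume that $V$ is obstructed. Let $X$ be a geometrically integral $k$-variety with no rational map to $V$. Then there is a finite extension $L/k$ such that $X(L)\ne\varnothing$ and $V_L$ is obstructed.
\end{theorem}
\begin{proof}
The case $\dim X=0$ is trivial. By Lemma~\ref{lem:curve}, it is enough to treat a dense open subset $X^\circ$ of a curve $X$ with no map to $V$.

For an algebraic local point $(E,x)$, the set of $c\in\cQ$ with $c(x)_E\in V(E)$ is closed. By Proposition~\ref{prop:rigid} these sets have empty intersection. Since $\cQ$ is compact, there are finitely many $(E_i,x_i)$ such that the image of $\cQ$ in $\prod A(E_i)$ is disjoint from $\prod V(E_i)$. We may include among them a point of $X^\circ$.

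The image is a closed subgroup of a profinite group, and $\prod V(E_i)$ is closed. So the image lies in an open subgroup $H$ which is still disjoint from $\prod V(E_i)$. Theorem~\ref{thm:approx} gives $L$ with $X^\circ(L)\neq\varnothing$ such that $\Selh(L)$ maps into $H$. Then $V_L$ is obstructed.
\end{proof}

\begin{theorem}\label{thm:main}
If $V$ is obstructed, then $V\XF$ has a decidable model which is algebraic over $k$.
\end{theorem}
\begin{proof}
Let $\cP$ be the class of finite extensions of $k$ over which $V$ is obstructed. Theorem~\ref{thm:step}, applied over each $L\in\cP$, verifies the hypothesis of Lemma~\ref{lem:tower}. It remains to see that $\cP$ is semi-decidable.

By compactness, $V_L$ is obstructed if and only if there are an integer $n$ and a finite set $\Sigma$ of finite places such that $\Sel_n(L,A)$ and $\prod_{w\in\Sigma}V(L_w)$ have disjoint images in $\prod_{w\in\Sigma}A(L_w)/n$. This says that for each $n$-covering of $A$ in $\Sel_n(L,A)$, the preimage of $V$ has no $L_w$-point for some $w\in\Sigma$. The finite set of these coverings can be computed \cite[Section 5]{Stoll}, and solvability over $L_w$ is decidable. So we can search through all pairs $(n,\Sigma)$.
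\end{proof}

\begin{example}\label{ex:curves}
Let $C$ be a curve of genus at least two with $C(k_v)=\varnothing$ for some finite $v$. Choose a finite extension $k'/k$ with $C(k')\neq\varnothing$. The embedding of $C_{k'}$ in its Jacobian $J'$ induces an embedding of $C$ in the abelian variety $\Res_{k'/k}J'$. So Theorem~\ref{thm:main} applies to $C$.

There are examples in every dimension. A general complete intersection in $A$ of at least $\frac12\dim A$ hypersurfaces of the same large degree has ample cotangent bundle \cite{BD}. One of the equations can be chosen to have no zero over the residue field of $v$.
\end{example}

\begin{corollary}\label{cor:macintyre}
There is a subfield $K\subset\overline\QQ$ which is decidable and model-complete in the language of rings, and whose absolute Galois group is free profinite of countably infinite rank.
\end{corollary}
\begin{proof}
The genus three curve $C:x^4+y^4+z^4=0$ has no $\QQ_2$-point, since fourth powers are $0$ or $1$ modulo $16$. Let $K\subset\overline\QQ$ be a decidable model of $C\XF$. No constants are needed in the language, because $k=\QQ$. The absolute Galois group of $K$ is $\omega$-free by \cite[Proposition 7.4(6)]{SY}. As $K$ is countable, it is free of countably infinite rank by Iwasawa's theorem.
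\end{proof}

\section{Non-large models}\label{sec:nonlarge}

In this section $\widetilde V$ is a positive-dimensional, smooth, projective, geometrically integral $k$-variety with ample cotangent bundle, and $V\subset\widetilde V$ is a dense open subset with $V(k)=\varnothing$. If $\widetilde V(k)\ne\varnothing$, then no model of $V\XF$ is large. The basic example is the Fermat quartic with its four rational points removed.

\begin{proposition}\label{prop:trdeg}
The theory $V\XF$ has a decidable model of transcendence degree one over $k$.
\end{proposition}
\begin{proof}
Let $\cP$ consist of the fields $k(Y)$, where $Y$ is a curve with no rational map to $V$. It contains $k(t)$. Membership is decidable, because the non-constant maps $Y\to\widetilde V$ form a finite scheme and their degree is bounded linearly in the genus of $Y$ \cite[Section 6.3]{Laz}.

Let $k(Y)\in\cP$, and let $X$ be a geometrically integral $k(Y)$-variety with no rational map to $V$. It is the generic fiber of a map $\mathcal X\to Y$, where $\mathcal X$ is geometrically integral over $k$ and has no rational map to $V$. Apply Lemma~\ref{lem:curve} to $\mathcal X$ and a function coming from $Y$. We get a finite extension $k(Y')\in\cP$ of $k(Y)$ over which $X$ has a point. Now use Lemma~\ref{lem:tower}.
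\end{proof}

For the rest of this section we \emph{assume the Bombieri--Lang conjecture}: over a number field, the rational points of a positive-dimensional variety of general type are not Zariski dense. Passing to an auxiliary variety of general type in order to apply it is in the spirit of \cite{CHM}. For $Z\to\PP^1$ and $\phi:\PP^1\to\PP^1$, we write $Z_\phi$ for the base change.

\begin{lemma}\label{lem:BL}
Let $f:Z\to\PP^1$ be a morphism of smooth projective $k$-varieties whose generic fiber is geometrically integral, positive-dimensional and of general type. Assume that $Z$ is integral, that $\phi$ has large degree, and that $f$ is smooth over the branch points of $\phi$. Then $Z_\phi(k)$ is not Zariski dense.
\end{lemma}
\begin{proof}
The bundles $\mathcal E_m=f_*\omega_{Z/\PP^1}^{m}$ are nef \cite{Kawamata}, so they are sums of line bundles of non-negative degree.

Suppose that they are all trivial. Then the multiplication maps $\Sym^j\mathcal E_m\to\mathcal E_{jm}$ are constant. So the $m$-canonical images of the general fibers are constant as well. Hence $Z$ and $Z_\phi$ are birational to $Z_0\times\PP^1$, with $Z_0$ of general type, and the conjecture for $Z_0$ applies.

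Otherwise $mK_{Z/\PP^1}-F$ is effective for some $m$, where $F$ is a fiber. Also $K_{Z/\PP^1}+cF$ is big for large $c$. Adding $c$ times the first divisor to the second, we see that $K_{Z/\PP^1}$ is big. The variety $Z_\phi$ is smooth, and its canonical class is numerically the pullback of $K_{Z/\PP^1}-(2/\deg\phi)F$. This is big when $\deg\phi$ is large, and the conjecture for $Z_\phi$ applies.
\end{proof}

\begin{theorem}\label{thm:BL}
Assume the Bombieri--Lang conjecture. If a curve $X$ has no rational map to $V$, then $V(k(P))=\varnothing$ for infinitely many closed points $P\in X$. Consequently $V\XF$ has a model algebraic over $k$.
\end{theorem}
\begin{proof}
The second assertion follows from the first by Lemmas~\ref{lem:curve} and \ref{lem:tower}, where $\cP$ consists of all finite extensions of $k$ over which $V$ has no point.

Let $f:X\to\PP^1$ be finite of degree $d$ and \'etale over $U\subset\PP^1$. Let $W\to U$ be the Weil restriction of $V\times f^{-1}(U)$ along $f$. It has no rational section, and $W_t(k)=\prod_{f(P)=t}V(k(P))$ for $t\in U(k)$. Its geometric fibers are copies of $V^d$. All subvarieties of $V$ are of general type \cite[Section 6.3]{Laz}. By additivity of the Kodaira dimension \cite{Kollar}, so are all subvarieties of $V^d$.

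It suffices to prove the following claim and apply it to $Z=W$.

\smallskip
\emph{Claim.} For all $(X,f)$ as above, all closed $Z\subset W$, and all thin $\Theta\subset\PP^1(k)$, there is $t\in U(k)\setminus\Theta$ with $Z_t(k)=\varnothing$.
\smallskip

We use induction on the dimension $r$ of the generic fiber of $Z$. If $r\le0$, then the image of $Z(k)$ is thin and we are done. Let $r\ge1$.

Consider a dominant component of $Z$ whose generic fiber is not geometrically irreducible. A dense open subset of it maps to $\PP^1$ through a cover of degree at least two. So after enlarging $\Theta$ we may discard that open subset. We can therefore assume that the components of relative dimension $r$ have geometrically irreducible generic fibers. Fix smooth projective models of them over $\PP^1$. We also put $\PP^1(k)\setminus U(k)$ into $\Theta$.

Let $\phi=p/q$, where $p$ and $q$ are general polynomials of the same large degree. The branch points of $\phi$ avoid any given finite set. So Lemma~\ref{lem:BL} applies to the chosen models. Moreover, a geometrically integral cover of $\PP^1$ stays geometrically integral under base change by $\phi$ if the two branch loci are disjoint. Thus $X_\phi$ is a curve and $\phi^{-1}(\Theta)$ is thin.

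The total space of the family of the $X_\phi$ is defined by $p(s)=f(x)q(s)$. This equation is linear in $(p,q)$, so the total space is birational to the product of $X$ and an affine space. It therefore has no rational map to $V$. By Lemma~\ref{lem:hilbert} we can choose $\phi$ over $k$ such that $X_\phi$ has no rational map to $V$.

Weil restriction commutes with base change, and $Z_\phi(k)$ lies in a closed subset of relative dimension less than $r$. By induction there is $s\in\PP^1(k)\setminus\phi^{-1}(\Theta)$ over which $Z_\phi$ has no $k$-point. Take $t=\phi(s)$.
\end{proof}

In particular, the Bombieri--Lang conjecture implies that $\overline\QQ$ has a model-complete infinite subfield which is not large.

\section{Remarks and Questions}

Our unconditional answer to Question~\ref{q:main} does not reach the non-large case. If $\widetilde V$ has a rational point, Theorem~\ref{thm:approx} can at best force new points to be close to old ones at finitely many places. To exclude them altogether seems to require an upper bound for $\Selh(L)$, which the method does not provide. The method also says nothing about simply connected $V$. We list the problems that remain.

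\begin{question}
\leavevmode
\begin{enumerate}
\item Can one prove unconditionally that $\overline\QQ$ has a non-large model of some $V\XF$?
\item Can such a model be decidable? Our proof of Theorem~\ref{thm:BL} is not effective, even if the conjecture is granted.
\item Does the Main Theorem hold for decomposable hyperbolic subvarieties of abelian varieties? For these, the schemes $W$ and $W_\varphi$ in the proof of Proposition~\ref{prop:rigid} can have positive dimension.
\end{enumerate}
\end{question}

\end{document}
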